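\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bB}{\mathbf B}
\newcommand{\cR}{\mathcal R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[Transport--Collapse for Kinetic Fokker--Planck Equations]
{Nonlinear Kinetic Fokker--Planck Equations via Transport--Collapse}
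\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_tf=\Delta_v\Phi(f)-v\cdot\nabla_xf$ on $\R^{2d}$ with nonnegative data in $L^1\cap L^2$, and give a short, self-contained proof of the existence and regularity theorem of Hao, Wu and Zhang. The solution is the limit of an explicit scheme, which evolves each superlevel set by a linear Kolmogorov semigroup and integrates over the levels. Neither the coefficient nor the equation is regularized. Compactness comes from $L^1$ contraction and Galilean invariance, the sharp dissipation inequality from Bessel's inequality, and the anisotropic Besov estimate from a finite telescoping sum. We also give a short proof of their theorem on mass conservation and uniqueness, including the critical exponent.
\end{abstract}

\keywords{nonlinear Fokker--Planck equations; transport--collapse scheme; renormalized kinetic solutions; anisotropic Besov regularity}

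\maketitle

\section{Introduction}

In a nonlinear diffusion equation $\partial_tu=\Delta\Phi(u)$, matter spreads at a rate set by its own density; see \cite{HP85,V07} for the powers $\Phi(u)=u^m$. In Kolmogorov's equation $\partial_tf+v\cdot\nabla_xf=\Delta_vf$, the diffusion is linear but acts on the velocity alone, and the position is smoothed only through free transport \cite{Ko34}. Both features are present in the Cauchy problem
\begin{equation}\label{eq:main}
 \partial_tf=\Delta_v\Phi(f)-v\cdot\nabla_xf,\qquad f(0)=f_0,\qquad z=(x,v)\in\R^{2d}.
\end{equation}

Hao, Wu and Zhang \cite{HWZ26} recently solved \eqref{eq:main} for all $0\le f_0\in L^1\cap L^2$ and a class of nonlinearities containing every power $0<m\le1$. They also obtained Besov regularity and, under a growth condition at low densities, uniqueness. The purpose of this paper is to give simpler proofs of these results. The construction consists in iterating the map
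\begin{equation}\label{eq:intro-T}
 T_\tau u:=\int_0^\infty e^{\tau(\Phi'(\theta)\Delta_v-v\cdot\nabla_x)}\1_{\{u>\theta\}}\dif\theta ,
\end{equation}
whose integrand is given by a Gaussian kernel.

\subsection{Assumptions and main results}

The hypotheses and notions of solution are those of \cite{HWZ26}. Let $\R_+:=[0,\infty)$ and $a\in C^1((0,\infty);(0,\infty))\cap L^1_\loc(\R_+)$. For $q\in(1,2]$ put
\[
 \Phi(\theta):=\int_0^\theta a(s)\dif s,\qquad
 H_q(\theta):=\int_0^\theta s^{(q-2)/2}\sqrt{a(s)}\dif s,\qquad H:=H_2 .
\]
We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\R^{2d})$, and
\[
 Y:=\partial_t+v\cdot\nabla_x,\qquad \chi_u(z,\theta):=\1_{\{0<\theta<u(z)\}} .
\]

\begin{assumption}\label{A}
There are $\ell\in(0,1)$, $q_0,q_1\in(1,2]$, $\sigma_0\in[0,1]$, $\sigma_1\in[1,2)$ and $\kappa_0,\kappa_1,\kappa_2>0$ such that, with $\omega:=a^{-\ell}\vee a^{-\ell/3}$, for all $\theta>0$,
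\begin{align}
 \omega(\theta)\,|(\ln a)'(\theta)|&\le\kappa_0(\theta^{q_0-2}+\theta^{q_1-2}),\label{A1}\\
 \int_0^\theta\omega(s)\dif s&\le\kappa_1(\theta+\theta^2),\label{A2}\\
 \Phi(\theta)&\le\kappa_2(\theta^{\sigma_0}+\theta^{\sigma_1}).\label{A3}
\end{align}
\end{assumption}

For $\Phi(\theta)=\theta^m$ with $0<m\le1$, this holds with $\sigma_0=m$ and any $\ell\in(0,1)$.

\begin{definition}[Weak solution]
A function $0\le f\in C_w(\R_+;L^2)$ with $\Phi(f)\in L^1_\loc(\R_+\times\R^{2d})$ is a weak solution of \eqref{eq:main} if
\begin{equation}\label{eq:weak}
 \int f(t)\varphi=\int f_0\varphi+\int_0^t\!\!\int\bigl(\Phi(f)\Delta_v\varphi+f\,v\cdot\nabla_x\varphi\bigr),
 \qquad t\ge0,\quad\varphi\in C_c^\infty(\R^{2d}).
\end{equation}
\end{definition}

\begin{definition}[Renormalized kinetic solution]
Let $\Omega:=\R_+\times\R^{2d}\times\R_+$, with variables $(t,z,\theta)$. A function $0\le f\in C_w(\R_+;L^2)$ with $\nabla_vH(f)\in L^2_\loc(\R_+;L^2)$ is a renormalized kinetic solution of \eqref{eq:main} if some Radon measure $\pi\ge0$ on $\Omega$, finite on each set $\{t\le T\}$, satisfies
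\begin{align}
 \int_\Omega\chi_{f(t)}\bigl(Y\varphi+a(\theta)\Delta_v\varphi\bigr)+\iint\chi_{f_0}\varphi(0)\dif z\dif\theta
 &=\int_\Omega\partial_\theta\varphi\dif\pi,&&\varphi\in C_c^\infty(\Omega),\label{eq:kinetic}\\
 \int_0^\infty\!\!\int\varphi(t,z,f)\,|\nabla_vH(f)|^2\dif z\dif t&\le\int_\Omega\varphi\dif\pi,&&0\le\varphi\in C_c(\Omega).\label{eq:domination}
\end{align}
\end{definition}

These test functions need not vanish at $t=0$ or at $\theta=0$. The Besov spaces $\bB^\alpha_{p;\ba}$, $\ba=(3,1)$, are recalled in Section~\ref{sec:scheme}.

\begin{theorem}[Existence and regularity]\label{thm:main}
Let Assumption~\ref{A} hold and let $0\le f_0\in L^1\cap L^2$. Then \eqref{eq:main} has a global weak solution $f$ that is also a renormalized kinetic solution. For all $t\ge0$ it satisfies $\|f(t)\|_1\le\|f_0\|_1$ and
\begin{equation}\label{eq:Lq}
 \|f(t)\|_q^q+q(q-1)\int_0^t\!\!\int|\nabla_vH_q(f)|^2\le\|f_0\|_q^q,\qquad q\in(1,2].
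\end{equation}
If $p\in[1,\frac{2d}{2d-\ell})$ and $\alpha:=2\ell-4d(1-\frac1p)$, then for all $T>0$,
\begin{equation}\label{eq:besov}
 \int_0^T\|f(t)\|_{\bB^\alpha_{p;\ba}}\dif t\le C_T\bigl(\|f_0\|_1+\|f_0\|_2^2\bigr),
\end{equation}
with $C_T$ determined by $d,p,T$ and the constants of Assumption~\ref{A}.
\end{theorem}

\begin{theorem}[Mass conservation and uniqueness]\label{thm:unique}
Let Assumption~\ref{A} hold with
\begin{equation}\label{eq:critical}
 \sigma_0\ge1-\tfrac1d\quad\text{and}\quad\sigma_0>0 .
\end{equation}
Then the solution of Theorem~\ref{thm:main} satisfies $\|f(t)\|_1=\|f_0\|_1$ for all $t\ge0$. Any two renormalized kinetic solutions $f_1,f_2\in L^\infty_\loc(\R_+;L^1\cap L^2)$ with data $0\le f_{1,0},f_{2,0}\in L^1\cap L^2$ satisfy
\begin{equation}\label{eq:contraction}
 \|f_1(t)-f_2(t)\|_1\le\|f_{1,0}-f_{2,0}\|_1,\qquad t\ge0 .
\end{equation}
In particular, the solution is unique in this class.
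\end{theorem}

\begin{remark}
These are the two main theorems of \cite{HWZ26}, where \eqref{eq:contraction} is stated for solutions assumed to preserve mass. The martingale representation in that paper is deduced from them by the superposition principle, and we do not repeat that deduction.
\end{remark}

\subsection{Proof strategy}

The map \eqref{eq:intro-T} makes sense however singular $a$ is, since each level sees only the number $a(\theta)$. It is an $L^1$ contraction compatible with Galilean shifts. The iterates therefore inherit the $L^1$ modulus of continuity of $f_0$, and compactness requires no smoothing estimate.

After one step, the evolved level sets are replaced by the level sets of $T_\tau u$. This correction equals $\partial_\theta\Pi$ for an explicit function $\Pi\ge0$, and the sum of these defects is the approximate kinetic measure. The key point is Lemma~\ref{lem:dissipation}. When all levels are driven by one Brownian motion, $\Pi$ controls the second moment of a random variable, and the correlation of that variable with the Brownian motion is a velocity gradient. Bessel's inequality then gives \eqref{eq:domination} with the exact constant. The Besov bound follows by summing the corrections and integrating by parts in $\theta$.

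For uniqueness, we truncate both solutions between two positive levels. The truncations solve the equation up to measures that vanish in the limit, and on their range $a$ is Lipschitz. An ordinary chain rule then yields Kato's inequality.

\subsection{Related results}

The only previous proof of Theorem~\ref{thm:main} that we know is in \cite{HWZ26}. Brigati, Carlier and Dolbeault \cite{BCD26} study fundamental solutions for power nonlinearities. With a friction term added, Bouin, Dolbeault and Mellet \cite{BDM26} treat bounded data with moments by regularization, a fixed point argument and averaging lemmas. Brigati, Carlier, Dolbeault and Quattrocchi \cite{BCDQ26} use a minimizing-movement scheme for $m\ge1$; they too combine $L^1$ contraction with translations.

The idea of the scheme is classical. For scalar conservation laws it is the transport--collapse method of Brenier \cite{Br84} and Giga and Miyakawa \cite{GM83}. Kobayashi \cite{Ko87} gave a related kernel method for $\partial_tu=\Delta\Phi(u)$ with locally Lipschitz $\Phi$, within nonlinear semigroup theory. Nonnegative defect measures come from \cite{LPT94}, and condition \eqref{eq:domination} from Chen and Perthame \cite{CP03}. The Gaussian step in Lemma~\ref{lem:dissipation} is a variance lower bound of Cacoullos type \cite{Ca82}, and the passage from space to time compactness is Kruzhkov's \cite{Kr70}. Our uniqueness proof adapts the comparison argument for Lipschitz coefficients of \cite{Ar86} and the use of truncations for renormalized solutions \cite{BM97}.

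We keep the following ideas from \cite{HWZ26}. The Besov estimate is obtained by moving $\partial_\theta$ onto the kernel and using the $L^{q_i}$ dissipation, in the spirit of \cite{TT07,Ge21}. The final cutoff argument in Section~\ref{sec:unique}, including the passage to every time, is also theirs. No result of these papers is used as an input.

\subsection{Contributions}

The simplifications relative to \cite{HWZ26} are as follows.
\begin{enumerate}
\item \textbf{One explicit approximation.} The proof in \cite{HWZ26} builds uniformly elliptic coefficients that respect Assumption~\ref{A}, adds viscosity in $x$, invokes quasilinear parabolic theory, and removes the two regularizations by hypoelliptic estimates and the Aubin--Lions lemma. All of this is replaced by \eqref{eq:intro-T} and the Arzel\`a--Ascoli theorem.
\item \textbf{Exact discrete identities.} The kinetic formulation, the $L^q$ balance and Duhamel's formula are telescoping sums. The construction needs no renormalization and no analysis of the measure near $\theta=0$. The one new ingredient is Lemma~\ref{lem:dissipation}.
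\item \textbf{Uniqueness by truncation.} A single mollification replaces the five-parameter regularization of products of kinetic functions, and \eqref{eq:domination} is not used.
\end{enumerate}

\subsection*{Structure}
Section~\ref{sec:scheme} contains the estimates for the scheme. Theorem~\ref{thm:main} is proved in Section~\ref{sec:existence} and Theorem~\ref{thm:unique} in Section~\ref{sec:unique}. Assumption~\ref{A} is in force throughout.

\section{A level-dependent kinetic scheme}\label{sec:scheme}

Let $|z|_\ba:=|x|^{1/3}+|v|$ and $2^{\ba j}z:=(2^{3j}x,2^jv)$. Fix an even function $0\le\psi\in C_c^\infty(\R^{2d})$ equal to $1$ for $|\xi|_\ba\le1$ and to $0$ for $|\xi|_\ba\ge4/3$. Put $\phi_{-1}:=\psi$ and $\phi_j:=\psi(2^{-\ba(j+1)}\cdot)-\psi(2^{-\ba j}\cdot)$ for $j\ge0$. With $\check\phi_j$ the inverse Fourier transform and $\cR_jg:=\check\phi_j*g$, the Besov norm is
\[
 \|g\|_{\bB^\alpha_{p;\ba}}:=\sup_{j\ge-1}2^{\alpha j}\|\cR_jg\|_p .
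\]
It is more convenient to work with the seminorm
\[
 [g]:=\sup_{e\in\R^{2d}\setminus\{0\}}|e|_\ba^{-2\ell}\,\|g(\cdot+e)+g(\cdot-e)-2g\|_1 .
\]
It obeys Minkowski's integral inequality and $[g_1*g_2]\le[g_1]\|g_2\|_1$. By Fatou's lemma, it is lower semicontinuous under $L^1_\loc$ convergence.

\begin{lemma}\label{lem:embedding}
For $p\in[1,\infty]$ and $\alpha=2\ell-4d(1-\frac1p)$, we have $\|g\|_{\bB^\alpha_{p;\ba}}\le C(\|g\|_1+[g])$.
\end{lemma}

\begin{proof}
For $j\ge0$, the function $\check\phi_j=2^{4dj}\check\phi_0(2^{\ba j}\cdot)$ is even and has integral zero. Hence
\[
 \cR_jg=\frac12\int\check\phi_j(e)\bigl(g(\cdot+e)+g(\cdot-e)-2g\bigr)\dif e,
 \qquad\|\cR_jg\|_1\le C2^{-2\ell j}[g].
\]
Now use Bernstein's inequality $\|\cR_jg\|_p\le C2^{4dj(1-1/p)}\|\cR_jg\|_1$ and $\|\cR_{-1}g\|_p\le C\|g\|_1$.
\end{proof}

\subsection{The Kolmogorov kernel}

Let $B$ be a standard Brownian motion in $\R^d$. For $t,\theta>0$, the Gaussian vector $Z^\theta_t:=\sqrt{2a(\theta)}\,(\int_0^tB_s\dif s,B_t)$ has density
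\begin{equation}\label{eq:kernel}
 K^\theta_t(x,v)=\Bigl(\frac{\sqrt3}{2\pi a(\theta)t^2}\Bigr)^d
 \exp\Bigl(-\frac{|v|^2}{4a(\theta)t}-\frac{3|x-tv/2|^2}{a(\theta)t^3}\Bigr).
\end{equation}
Set $\Gamma_tg(x,v):=g(x-tv,v)$, $P_t^\theta g:=K_t^\theta*\Gamma_tg$ and $P^\theta_0g:=g$. Then $P^\theta_tg$ is the density at time $t$ of the diffusion $\mathrm dX=V\dif t$, $\mathrm dV=\sqrt{2a(\theta)}\dif B$ with initial density $g$. Thus $P^\theta_t$ is a semigroup on $L^1$ that preserves integrals and the bounds $0\le g\le1$. By It\^o's formula, for $\varphi\in C_c^\infty(\R_+\times\R^{2d})$,
\begin{equation}\label{eq:linear}
 \int (P^\theta_tg)\,\varphi(t)-\int g\,\varphi(0)=\int_0^t\!\!\int (P^\theta_sg)\bigl(Y\varphi+a(\theta)\Delta_v\varphi\bigr).
\end{equation}
On functions $k(z,\theta)$, we let $P_t$ act level by level: $(P_tk)(\cdot,\theta):=P_t^\theta k(\cdot,\theta)$.

\begin{lemma}\label{lem:kernel}
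For $t,\theta>0$ and some $C=C(d,\ell)$,
\[
 [K_t^\theta]\le Ct^{-\ell}\omega(\theta),\qquad
 [\partial_\theta K_t^\theta]\le Ct^{-\ell}\omega(\theta)\,|(\ln a)'(\theta)| .
\]
\end{lemma}

\begin{proof}
Write $a=a(\theta)$ and $F^\sharp(x,v):=(at^2)^{-d}F(x/\sqrt{at^3},v/\sqrt{at})$. Then $K_t^\theta=F_0^\sharp$ for a fixed Gaussian $F_0$, and $\partial_\theta K^\theta_t=(\ln a)'F_1^\sharp$ with $F_1:=-d\,F_0-\frac12z\cdot\nabla F_0$. For a Schwartz function $F$ and $e=(y,w)$, Taylor's formula and scaling give
\[
 \|F^\sharp(\cdot+e)+F^\sharp(\cdot-e)-2F^\sharp\|_1
 \le C_F\min\Bigl\{1,\frac{|y|^2}{at^3}+\frac{|w|^2}{at}\Bigr\}
 \le C_F\Bigl(\frac{|y|^2}{at^3}\Bigr)^{\ell/3}+C_F\Bigl(\frac{|w|^2}{at}\Bigr)^{\ell}.
\]
The right side is at most $2C_Ft^{-\ell}\omega(\theta)|e|_\ba^{2\ell}$.
\end{proof}

\subsection{One step of the scheme}

For $0\le u\in L^1$ and $\tau\ge0$, define
\[
 T_\tau u(z):=\int_0^\infty P_\tau\chi_u(z,\theta)\dif\theta,\qquad
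 \Pi(z,\theta):=\int_0^\theta\bigl(\chi_{T_\tau u}-P_\tau\chi_u\bigr)(z,s)\dif s .
\]
We call $\Pi$ the defect of $u$.

\begin{lemma}\label{lem:step}
Let $0\le u,\tilde u\in L^1$.
\begin{enumerate}
\item[(i)] $\|T_\tau u\|_1=\|u\|_1$ and $\|T_\tau u-T_\tau\tilde u\|_1\le\|u-\tilde u\|_1$.
\item[(ii)] $T_\tau\bigl(u(\cdot+(y,w))\bigr)=(T_\tau u)(\cdot+(y+\tau w,w))$ for all $y,w\in\R^d$.
\item[(iii)] $\Pi\ge0$ and $\|\Pi(\cdot,\theta)\|_1=\|(u-\theta)_+\|_1-\|(T_\tau u-\theta)_+\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\int\chi_u\dif\theta=u$ and $\int|\chi_u-\chi_{\tilde u}|\dif\theta=|u-\tilde u|$. The identity in (ii) holds for $\Gamma_\tau$, and convolutions commute with translations. For (iii), fix $z$ with $r:=T_\tau u(z)<\infty$. The function $\bar k:=P_\tau\chi_u(z,\cdot)$ has values in $[0,1]$ and integral $r$, so
\begin{equation}\label{eq:defect}
 \Pi(z,\theta)=\int_0^\theta(1-\bar k)\quad\text{if }\theta\le r,\qquad
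 \Pi(z,\theta)=\int_\theta^\infty\bar k\quad\text{if }\theta\ge r .
\end{equation}
Hence $\Pi\ge0$. In both cases $\Pi(z,\theta)=\int_\theta^\infty\bar k-(r-\theta)_+$. Integrate in $z$, using $\int P_\tau\chi_u(z,s)\dif z=|\{u>s\}|$.
\end{proof}

The next lemma is a pointwise, one-step form of \eqref{eq:domination}.

\begin{lemma}\label{lem:dissipation}
Let $\tau>0$, $D_\tau:=\nabla_v+\frac\tau2\nabla_x$ and $\beta\in C_c(\R_+;[0,1])$. Then, for a.e.\ $z$,
\[
 \tau\,\Bigl|D_\tau\int_0^\infty\beta(\theta)\sqrt{a(\theta)}\,P_\tau\chi_u(z,\theta)\dif\theta\Bigr|^2
 \le\int_0^\infty\beta(\theta)\Pi(z,\theta)\dif\theta .
\]
\end{lemma}

\begin{proof}
Take $u$ Borel, and let $z,r,\bar k$ be as in \eqref{eq:defect}. Using the same Brownian motion at all levels, define
\[
 k(\theta):=\1_{\{\theta<(\Gamma_\tau u)(z-Z_\tau^\theta)\}},\qquad
 A_-:=\int_0^r\beta(1-k),\qquad A_+:=\int_r^\infty\beta k .
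\]
Then $\E k=\bar k$. Since $\beta$ and $k$ take values in $[0,1]$,
\[
 \tfrac12A_+^2=\int_r^\infty(\beta k)(\theta)\Bigl(\int_\theta^\infty\beta k\Bigr)\mathrm d\theta
 \le\int_r^\infty\beta(\theta)\Bigl(\int_\theta^\infty k\Bigr)\mathrm d\theta ,
\]
and likewise $\frac12A_-^2\le\int_0^r\beta(\theta)\bigl(\int_0^\theta(1-k)\bigr)\mathrm d\theta$. Let $A:=A_+-A_-=\int_0^\infty\beta k-\int_0^r\beta$. As $A_\pm\ge0$, we have $A^2\le A_+^2+A_-^2$, and \eqref{eq:defect} gives
\begin{equation}\label{eq:variance}
 \E A^2\le2\int_0^\infty\beta(\theta)\Pi(z,\theta)\dif\theta .
\end{equation}

The operator $D_\tau$ annihilates $x-\tau v/2$, so \eqref{eq:kernel} shows that $vK_\tau^\theta=-2a(\theta)\tau D_\tau K^\theta_\tau$. The velocity component of $Z^\theta_\tau$ is $\sqrt{2a(\theta)}B_\tau$. Therefore
\[
 \E[B_\tau k(\theta)]=\frac{\bigl((vK^\theta_\tau)*\Gamma_\tau\chi_u(\cdot,\theta)\bigr)(z)}{\sqrt{2a(\theta)}}
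 =-\tau\sqrt{2a(\theta)}\,D_\tau P_\tau\chi_u(z,\theta).
\]
The left side is bounded uniformly in $(z,\theta)$. We may thus integrate against $\beta$, and since $\E B_\tau=0$,
\[
 \E[B_\tau A]=-\sqrt2\,\tau\,D_\tau\int_0^\infty\beta\sqrt a\,P_\tau\chi_u(z,\theta)\dif\theta .
\]
The components of $B_\tau/\sqrt\tau$ are orthonormal, so Bessel's inequality gives $|\E[B_\tau A]|^2\le\tau\,\E A^2$. Together with \eqref{eq:variance}, this is the claim.
\end{proof}

\subsection{Estimates for the iterates}

Fix $0\le f_0\in L^1\cap L^2$ and $\tau\in(0,1)$. Let $t_n:=n\tau$ and $f^n:=(T_\tau)^nf_0$. For $n\ge1$, let $\Pi^n$ be the defect of $f^{n-1}$, so that
\begin{equation}\label{eq:jump}
 \chi_{f^n}=P_\tau\chi_{f^{n-1}}+\partial_\theta\Pi^n,\qquad\Pi^n(\cdot,0)=0 .
\end{equation}

\begin{proposition}\label{prop:iterates}
For all $N\ge0$ and $q\in(1,2]$, we have $\|f^N\|_1=\|f_0\|_1$ and
\begin{align}
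 \|f^N\|_q^q+q(q-1)\sum_{n=1}^N\iint\theta^{q-2}\Pi^n\dif z\dif\theta&=\|f_0\|_q^q,\label{eq:discrete-Lq}\\
 \tau\sum_{n=1}^N[f^n]&\le Ct_N^{1-\ell}\bigl(\|f_0\|_1+\|f_0\|_2^2\bigr),\label{eq:discrete-besov}
\end{align}
where $C=C(d,\ell,q_0,q_1,\kappa_0,\kappa_1)$.
\end{proposition}

\begin{proof}
The mass is constant by Lemma~\ref{lem:step}(i). Summing Lemma~\ref{lem:step}(iii) gives
\[
 \|(f^N-\theta)_+\|_1+\sum_{n=1}^N\|\Pi^n(\cdot,\theta)\|_1=\|(f_0-\theta)_+\|_1 .
\]
Since $q(q-1)\int_0^\infty\theta^{q-2}(s-\theta)_+\dif\theta=s^q$, this implies \eqref{eq:discrete-Lq}.

Next, iterating \eqref{eq:jump} and integrating in $\theta$, we find for $n\ge1$ that
\begin{equation}\label{eq:duhamel}
 f^n=\int_0^\infty P_{t_n}\chi_{f_0}\dif\theta+\sum_{j=1}^{n-1}\int_0^\infty P_{t_n-t_j}\partial_\theta\Pi^j\dif\theta .
\end{equation}
All these integrals converge absolutely in $L^1$. By Lemma~\ref{lem:kernel} and \eqref{A2}, the first has seminorm at most
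\[
 Ct_n^{-\ell}\int_0^\infty\omega(\theta)\,|\{f_0>\theta\}|\dif\theta\le Ct_n^{-\ell}\bigl(\|f_0\|_1+\|f_0\|_2^2\bigr).
\]
As $L^1$-valued functions of $\theta\in(0,\infty)$, $\Pi^j$ is absolutely continuous and $K^\theta_t$ is $C^1$. Hence, for $t>0$ and $M>1$,
\[
 \int_{1/M}^MP_t\partial_\theta\Pi^j\dif\theta
 =P_t\Pi^j\Big|_{\theta=1/M}^{\theta=M}-\int_{1/M}^M\partial_\theta K_t^\theta*\Gamma_t\Pi^j(\cdot,\theta)\dif\theta .
\]
By Lemma~\ref{lem:step}(i) and (iii), the boundary terms tend to $0$ in $L^1$ as $M\to\infty$. Lower semicontinuity, Lemma~\ref{lem:kernel} and \eqref{A1} therefore give
\[
 \Bigl[\int_0^\infty P_t\partial_\theta\Pi^j\dif\theta\Bigr]\le Ct^{-\ell}c_j,\qquad
 c_j:=\iint(\theta^{q_0-2}+\theta^{q_1-2})\Pi^j\dif z\dif\theta .
\]
By \eqref{eq:discrete-Lq} and $s^{q_i}\le s+s^2$, we have $\sum_jc_j\le C(\|f_0\|_1+\|f_0\|_2^2)$. Now take seminorms in \eqref{eq:duhamel}, sum over $n\le N$, and use $\tau\sum_{n=1}^Nt_n^{-\ell}\le t_N^{1-\ell}/(1-\ell)$.
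\end{proof}

\section{Construction of solutions}\label{sec:existence}

For $t\in[t_n,t_{n+1})$, set
\[
 h_\tau(t):=P_{t-t_n}\chi_{f^n},\qquad f_\tau(t):=\int_0^\infty h_\tau(t)\dif\theta=T_{t-t_n}f^n ,
\]
and let $\pi_\tau:=\sum_{n\ge1}\delta_{t_n}(\mathrm dt)\,\Pi^n\dif z\dif\theta$. By \eqref{eq:discrete-Lq}, $\pi_\tau(\Omega)\le\frac12\|f_0\|_2^2$. High levels are negligible: by \eqref{A3} and $\|f^n\|_2\le\|f_0\|_2$, for $M\ge1$,
\begin{equation}\label{eq:tail}
 \int_M^\infty\!\!\int(1+a(\theta))\,h_\tau(t)\dif z\dif\theta
 \le\int_{\{f^n>M\}}\bigl(f^n+\Phi(f^n)\bigr)\le CM^{\sigma_1-2}\|f_0\|_2^2 .
\end{equation}
Apply \eqref{eq:linear} on each time step, integrate in $\theta$, and sum. By \eqref{eq:jump}, the jump of $h_\tau$ at $t_n$ is $\partial_\theta\Pi^n$, whose integral in $\theta$ is zero. We obtain
\begin{align}
 &\int_\Omega h_\tau\bigl(Y\varphi+a\Delta_v\varphi\bigr)+\iint\chi_{f_0}\varphi(0)=\int_\Omega\partial_\theta\varphi\dif\pi_\tau,
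 &&\varphi\in C_c^\infty(\Omega),\label{eq:kinetic-tau}\\
 &\int f_\tau(t)\varphi=\int f_0\varphi+\int_0^t\!\!\iint h_\tau\bigl(a\Delta_v\varphi+v\cdot\nabla_x\varphi\bigr),
 &&\varphi\in C_c^\infty(\R^{2d}).\label{eq:weak-tau}
\end{align}

\subsection{Compactness}

Repeated use of Lemma~\ref{lem:step}(i) and (ii) gives
\[
 \|f_\tau(t,\cdot+(y,w))-f_\tau(t)\|_1\le\|f_0(\cdot+(y-tw,w))-f_0\|_1 .
\]
Thus, for a standard mollifier $\rho_\eps$ on $\R^{2d}$, we have $\|\rho_\eps*f_\tau(t)-f_\tau(t)\|_1\to0$ as $\eps\to0$, uniformly in $\tau$ and $t\le T$. For fixed $\eps$, the functions $\rho_\eps*f_\tau$ are bounded and Lipschitz in $(t,z)$ on compact sets, uniformly in $\tau$. In $z$ this follows from the mass bound. In $t$ it follows from \eqref{eq:weak-tau}, \eqref{eq:tail}, $0\le h_\tau\le1$ and $a\in L^1(0,1)$.

By the Arzel\`a--Ascoli theorem, $(f_\tau)$ is therefore precompact in $C([0,T];L^1_\loc)$ for every $T$. Choose a sequence $\tau\to0$ along which
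\[
 f_\tau\to f\quad\text{in }C([0,T];L^1_\loc)\text{ for all }T,\qquad\pi_\tau\to\pi\quad\text{vaguely on }\Omega .
\]
Then $f\ge0$ and $\pi(\Omega)\le\frac12\|f_0\|_2^2$. All limits in $\tau$ below are taken along this sequence.

Suppose that $n=n(\tau)$ and $s=s(\tau)\ge0$ satisfy $t_n\to t$ and $s\to0$. Then
\begin{equation}\label{eq:convergence}
 f^n\to f(t)\quad\text{in }L^1_\loc,\qquad
 P_s\chi_{f^n}\overset{*}{\rightharpoonup}\chi_{f(t)}\quad\text{in }L^\infty(\R^{2d}\times\R_+).
\end{equation}
The first limit holds because $f^n=f_\tau(t_n)$. It implies $\chi_{f^n}\to\chi_{f(t)}$ in $L^1_\loc$, hence weakly-$*$. For the second, let $\varphi\in L^1(\R^{2d}\times\R_+)$. The adjoint $P_s^*\varphi=\Gamma_{-s}(K_s^\theta*\varphi(\cdot,\theta))$ tends to $\varphi$ in $L^1(\R^{2d})$ for a.e.\ $\theta$, hence in $L^1(\R^{2d}\times\R_+)$ by dominated convergence. This proves \eqref{eq:convergence}.

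\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Step 1. The equations.}
By \eqref{eq:convergence}, Proposition~\ref{prop:iterates} and Fatou's lemma, $\|f(t)\|_q\le\|f_0\|_q$ for $q\in[1,2]$. As $f\in C(\R_+;L^1_\loc)$, it follows that $f\in C_w(\R_+;L^2)$. Also $\Phi(f)\le C(1+f^2)$ is locally integrable.

By \eqref{eq:convergence}, $h_\tau(t)\overset{*}{\rightharpoonup}\chi_{f(t)}$ for every $t$. Since $a\in L^1_\loc(\R_+)$, dominated convergence in $t$ turns \eqref{eq:kinetic-tau} into \eqref{eq:kinetic}. The same argument applies to the levels $\theta<M$ in \eqref{eq:weak-tau}, and the levels $\theta>M$ are uniformly small by \eqref{eq:tail}. Letting $M\to\infty$ gives \eqref{eq:weak}.

\medskip\noindent
\textbf{Step 2. Domination of the dissipation.}
For $b\in C_c(\R_+)$, write $H^b(s):=\int_0^sb\sqrt a$. Fix $\beta\in C_c(\R_+;[0,1])$ and define
\[
 G_\tau(t):=\int_0^\infty\beta\sqrt a\,P_\tau\chi_{f^{n-1}}\dif\theta,\qquad t\in[t_{n-1},t_n).
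\]
These functions are uniformly bounded and tend weakly-$*$ to $H^\beta(f)$ by \eqref{eq:convergence}. Hence $D_\tau G_\tau\to\nabla_vH^\beta(f)$ in distributions. Lemma~\ref{lem:dissipation} gives
\[
 |D_\tau G_\tau(t)|^2\le\frac1\tau\int_0^\infty\beta\,\Pi^n\dif\theta,\qquad t\in[t_{n-1},t_n).
\]
Thus $D_\tau G_\tau$ is bounded in $L^2(\R_+\times\R^{2d})$ and converges weakly there. For $0\le\phi\in C_c(\R_+\times\R^{2d})$, the same bound and the uniform continuity of $\phi$ give $\iint\phi|D_\tau G_\tau|^2\le\int\phi\beta\dif\pi_\tau+o(1)$. Consequently,
\begin{equation}\label{eq:localized}
 \iint\phi\,|\nabla_vH^\beta(f)|^2\dif z\dif t\le\int_\Omega\phi(t,z)\beta(\theta)\dif\pi .
\end{equation}
By the Cauchy--Schwarz inequality, $H_q(s)^2\le s^{q-1}\Phi(s)/(q-1)$, so $H_q(f)\in L^1_\loc$ for all $q\in(1,2]$. Letting $\phi\uparrow1$ and $\beta\uparrow1$ in \eqref{eq:localized} shows that $\nabla_vH(f)\in L^2(\R_+\times\R^{2d})$.

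For $b\in C_c(\R_+)$ we have $H^b=\Lambda\circ H$, where $\Lambda$ is $C^1$ with bounded derivative and $\Lambda'\circ H=b$. The Sobolev chain rule gives
\begin{equation}\label{eq:chain}
 \nabla_vH^b(f)=b(f)\nabla_vH(f).
\end{equation}
Let $\pi^0$ be the image of $|\nabla_vH(f)|^2\dif z\dif t$ under $(t,z)\mapsto(t,z,f(t,z))$. Then \eqref{eq:localized} reads $\int\phi\beta^2\dif\pi^0\le\int\phi\beta\dif\pi$. Letting $\phi$ and $\beta$ decrease to indicator functions, we get $\pi^0(Q)\le\pi(Q)$ for every compact box $Q\subset\Omega$, and then for every half-open box by exhaustion. Each $0\le\varphi\in C_c(\Omega)$ is a uniform limit of nonnegative step functions on such boxes, and both measures are finite. This proves \eqref{eq:domination}, so $f$ is a renormalized kinetic solution.

\medskip\noindent
\textbf{Step 3. The estimates.}
Let $q\in(1,2]$ and $t>0$. Choose $b_j\in C_c((0,\infty))$ with $0\le b_j\uparrow\theta^{(q-2)/2}$. By \eqref{eq:chain}, \eqref{eq:domination} and vague convergence on the relatively open set $\Omega_t:=[0,t)\times\R^{2d}\times\R_+$,
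\[
 \int_0^t\!\!\int|\nabla_vH^{b_j}(f)|^2\le\int_{\Omega_t}b_j^2\dif\pi
 \le\liminf_{\tau\to0}\int_{\Omega_t}\theta^{q-2}\dif\pi_\tau
 \le\frac{\|f_0\|_q^q-\|f(t)\|_q^q}{q(q-1)} .
\]
The last inequality uses \eqref{eq:discrete-Lq} with $N=\lfloor t/\tau\rfloor$ and Fatou's lemma. Since $H^{b_j}(f)\to H_q(f)$ in $L^1_\loc$, weak lower semicontinuity of the $L^2$ norm gives \eqref{eq:Lq}.

Finally, \eqref{eq:convergence}, lower semicontinuity of $[\,\cdot\,]$, Fatou's lemma and \eqref{eq:discrete-besov} yield
\[
 \int_0^T[f(t)]\dif t\le\liminf_{\tau\to0}\int_0^T\bigl[f^{\lceil t/\tau\rceil}\bigr]\dif t
 \le CT^{1-\ell}\bigl(\|f_0\|_1+\|f_0\|_2^2\bigr).
\]
Now \eqref{eq:besov} follows from Lemma~\ref{lem:embedding} and $\|f(t)\|_1\le\|f_0\|_1$.
\end{proof}

\section{Uniqueness: Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

In this section, distributions are taken on $\R^{1+2d}$, solutions are extended by zero to $t<0$, and $\delta_0$ is the Dirac mass at $t=0$. We start with a chain rule.

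\begin{lemma}\label{lem:chain}
Suppose that $Yu=\dv_vF+\mu$, where $u\in L^\infty$, $\nabla_vu\in L^2_\loc$, $F\in L^2_\loc$, and $\mu$ is a signed Radon measure. If $S\in C^2(\R)$ and $|S'|\le1$, then
\[
 YS(u)\le\dv_v\bigl(S'(u)F\bigr)-S''(u)\nabla_vu\cdot F+|\mu| .
\]
\end{lemma}

\begin{proof}
The maps $(t,x,v)\mapsto(t-s,x-y-tw,v-w)$ preserve Lebesgue measure, and composition with them commutes with $Y$ and $\nabla_v$. Averaging them against a standard mollifier $\rho_\eps(s,y,w)$ gives the usual Galilean regularization of a distribution $g$,
\[
 g_\eps(t,x,v):=\int\rho_\eps\bigl(t-t',x-x'-t(v-v'),v-v'\bigr)\,g(t',x',v')\dif t'\dif x'\dif v' .
\]
It is smooth and tends to $g$ in distributions, and in $L^2_\loc$ if $g\in L^2_\loc$. Moreover $Yu_\eps=\dv_vF_\eps+\mu_\eps$, $\nabla_vu_\eps=(\nabla_vu)_\eps$ and $|\mu_\eps|\le|\mu|_\eps$. Multiplication by $S'(u_\eps)$ gives
\[
 YS(u_\eps)\le\dv_v\bigl(S'(u_\eps)F_\eps\bigr)-S''(u_\eps)\nabla_vu_\eps\cdot F_\eps+|\mu|_\eps .
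\]
Since $|u_\eps|\le\|u\|_{L^\infty}$, every term converges in distributions as $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:kato}
Any two renormalized kinetic solutions with data $0\le f_{1,0},f_{2,0}\in L^2$ satisfy
\begin{equation}\label{eq:kato}
 Y|f_1-f_2|\le\Delta_v|\Phi(f_1)-\Phi(f_2)|+|f_{1,0}-f_{2,0}|\,\delta_0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Truncation at one level.}
By \eqref{A3} and $f_i\in C_w(\R_+;L^2)$, we have $\Phi(f_i)\in L^1_\loc$. For $c\ge0$, define the distribution
\[
 \mu^i_c:=\Delta_v\bigl(\Phi(f_i)-\Phi(c)\bigr)_+-Y(f_i-c)_++(f_{i,0}-c)_+\,\delta_0 .
\]
In \eqref{eq:kinetic} we may take $\varphi=\phi(t,z)\zeta(\theta)$, with $\phi\in C_c^\infty$ and with $\zeta$ smooth and constant for large $\theta$. Indeed, a cutoff at $\theta\sim L$ changes the right side by $O(1/L)$, because the kinetic measure is finite on bounded time intervals.

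The choice $\zeta\equiv1$ gives $\mu^i_0=0$. For $c>0$, take $\phi\ge0$ and nondecreasing functions $0\le\zeta\le1$ tending to $\1_{(c,\infty)}$. This gives $\mu^i_c\ge0$, so $\mu^i_c$ is a Radon measure. By dominated convergence in its definition,
\begin{equation}\label{eq:vanishing}
 \mu^i_c\to0\quad\text{in distributions, as }c\to0\text{ and as }c\to\infty .
\end{equation}

\medskip\noindent
\textbf{Step 2. Comparison of the truncations.}
Fix $M>1$ and let
\[
 g_i:=(f_i\vee M^{-1})\wedge M=M^{-1}+(f_i-M^{-1})_+-(f_i-M)_+ .
\]
Since $g_i$ is a Lipschitz function of $H(f_i)$, we have $\nabla_vg_i\in L^2_\loc$. Put $u:=g_1-g_2$ and $W:=\Phi(g_1)-\Phi(g_2)$. The definitions of $\mu^i_{1/M}$ and $\mu^i_M$ show that $Yu=\Delta_vW+\mu$, where
\[
 |\mu|\le|f_{1,0}-f_{2,0}|\,\delta_0+\sum_{i=1,2}\bigl(\mu^i_{1/M}+\mu^i_M\bigr).
\]
Let $L_M$ be the Lipschitz constant of $a$ on $[M^{-1},M]$. Then
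\[
 \nabla_vu\cdot\nabla_vW=a(g_1)|\nabla_vu|^2+\bigl(a(g_1)-a(g_2)\bigr)\nabla_vu\cdot\nabla_vg_2
 \ge-L_M|u|\,|\nabla_vu|\,|\nabla_vg_2| .
\]
Lemma~\ref{lem:chain}, with $F=\nabla_vW$ and $S_\eps(s):=\sqrt{s^2+\eps^2}$, gives
\[
 YS_\eps(u)\le\dv_v\bigl(S_\eps'(u)\nabla_vW\bigr)+L_M|u|S_\eps''(u)\,|\nabla_vu|\,|\nabla_vg_2|+|\mu| .
\]
As $\eps\to0$, the factor $|u|S''_\eps(u)\in[0,1]$ tends to $0$ pointwise. Also $S'_\eps(u)\to\sgn u=\sgn W$, since $\Phi$ is strictly increasing. Hence $Y|u|\le\Delta_v|W|+|\mu|$. Letting $M\to\infty$ and using \eqref{eq:vanishing}, we obtain \eqref{eq:kato}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\gamma\in C_c^\infty(\R^{2d};[0,1])$ equal $1$ for $|z|\le1$ and $0$ for $|z|\ge2$, and put $\gamma_R:=\gamma(\cdot/R)$. The functions $R^2\Delta_v\gamma_R$ and $v\cdot\nabla_x\gamma_R$ are uniformly bounded and supported in $\{R\le|z|\le2R\}$. Let $0\le g\in L^\infty(0,T;L^1\cap L^2)$ and $e_R(t):=\int_{|z|\ge R}g(t)$. By \eqref{A3} and H\"older's inequality,
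\[
 \int\bigl(\Phi(g)|\Delta_v\gamma_R|+g\,|v\cdot\nabla_x\gamma_R|\bigr)\dif z
 \le C\Bigl(R^{2d(1-\sigma_0)-2}e_R^{\sigma_0}+\frac{\|g\|_1+\|g\|_2^2}{R^2}+e_R\Bigr).
\]
By \eqref{eq:critical}, we have $2d(1-\sigma_0)-2\le0$ and $\sigma_0>0$. Dominated convergence in $t$ therefore gives
\begin{equation}\label{eq:cutoff}
 \lim_{R\to\infty}\int_0^T\!\!\int\bigl(\Phi(g)|\Delta_v\gamma_R|+g\,|v\cdot\nabla_x\gamma_R|\bigr)=0 .
\end{equation}
Taking $\varphi=\gamma_R$ in \eqref{eq:weak} and using \eqref{eq:cutoff} with $g=f$ proves that mass is conserved.

For \eqref{eq:contraction}, let $\vartheta\in C_c^\infty((0,\infty))$ be a probability density, and choose $0\le\eta\in C_c^\infty(\R)$ with $\eta(t)=\int_t^\infty\vartheta$ for $t\ge0$. Test \eqref{eq:kato} with $\eta(t)\gamma_R(z)$ and let $R\to\infty$. By \eqref{eq:cutoff} with $g=f_1$ and $g=f_2$,
\[
 \int_0^\infty\vartheta(t)\,\|f_1(t)-f_2(t)\|_1\dif t\le\|f_{1,0}-f_{2,0}\|_1 .
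\]
As $\vartheta$ is arbitrary, \eqref{eq:contraction} holds for a.e.\ $t$. It extends to every $t\ge0$, because $f_1-f_2\in C_w(\R_+;L^2)$ and the $L^1$ norm is lower semicontinuous under weak $L^2$ convergence.
\end{proof}

\end{document}
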